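# A separate conductivity exponent above the Curie point in the percolation model of colossal magnetoresistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Ising resistor network of Bastiaansen and Knops, the conductivity was predicted to vanish as $|T-T_c|^{0.2}$ on both sides of the Curie point. We prove that this is false above $T_c$. There the conductivity is smaller than its finite-size scaling estimate by at least a factor $(T-T_c)^{5/8-o(1)}$. In particular, its exponent is at least $65/96$. The cause is that the two spin currents must cross each other, and can do so only at rare points.

## I. Introduction

Bastiaansen and Knops [1] explained the resistance peak of half-metallic magnets by correlated percolation. Their model is a square-lattice Ising magnet in which equal spins are joined by resistors, along edges and along plaquette diagonals. Without the diagonals, no spin cluster percolates in zero field above $T_c$ [3]. With them, both spin directions do [4]. The quantitative prediction of Ref. [1] is

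$$\sigma(T)\sim|T-T_c|^{t},\qquad t=0.2000\pm0.0007,\tag{1}$$

with one exponent for both sides of the peak. Its asymmetry, attributed to the nearby percolation line, enters only through the amplitudes.

The value of $t$ comes from Ref. [2]. The conductance of critical samples of size $L$ was found to decay as $L^{-t}$, and $L$ was then replaced by the correlation length. Those simulations omitted the diagonals, and universality was assumed.

The critical geometry of Ising clusters is now well understood [5–7]. Rigorous work on transport exponents, from Ref. [8] to the recent results in the plane [9] and in high dimensions [10], has mainly treated independent percolation. We know of no rigorous estimate of the exponent in (1).

We show that the replacement of $L$ by the correlation length fails above $T_c$. An up current flowing horizontally has to cross a down current flowing vertically. This requires a point where four large domains meet. A block of size $r$, just below the correlation length, contains such a point with probability at most $r^{-5/8+o(1)}$. The main step is to prove that currents cannot concentrate on rare blocks without also being large on ordinary ones.

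The picture is close to Coniglio's counting of singly connected bonds [11] and to Keller–Dykhne duality [12]. Comparing local modifications follows the spirit of Aizenman and Grimmett [13]. Passing from blocks to the lattice with cutoff potentials is familiar from work on Sierpinski carpets [14].

Section II defines the model and states the result. Section III establishes the percolation estimates, and Section IV turns them into a bound on the conductivity. Section V discusses what remains open.

## II. The model and the conductivity bound

The spins $S_j=\pm1$ on $\mathbb Z^2$ have weight $\exp(K\sum_{\langle ij\rangle}S_iS_j)$, in zero field. Put $\varepsilon=K_c-K>0$, which is of order $T-T_c$. Averages and probabilities are written $\langle\cdot\rangle$ and $P$, with a subscript $c$ at $K_c$.

A *path* takes nearest or next-nearest neighbor steps. A *strong* path takes only nearest neighbor steps, so no path can cross it without sharing a site. The up network has a unit resistor on every nearest and next-nearest neighbor bond between up spins.

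Let a sample of length $L$ and width $W$ grow with fixed shape. Its conductance times $L/W$ converges almost surely to a constant $\sigma_+$. This is the homogenization theorem for stationary ergodic networks [15], applied to the unique infinite cluster [16] after rescaling one axis. Finite clusters contribute at most a constant times the fraction of sites in finite spanning clusters, which tends to zero. The total conductivity is $\sigma=\sigma_++\sigma_-=2\sigma_+$.

Let $G(L)$ be the mean conductance at $T_c$ of the up network in a sample of $L$ columns and $3L$ rows, between its first and last columns. Set

$$r=\big\lfloor \varepsilon^{-1}(\ln1/\varepsilon)^{-3}\big\rfloor .$$

Up to logarithms, $r$ is the correlation length, so finite-size scaling predicts $\sigma\approx G(r)$.

**Theorem.** *As $T\downarrow T_c$,*

$$\sigma(T)\le r^{-5/8+o(1)}\,G(r).\tag{2}$$

*Consequently,*

$$\sigma(T)\le (T-T_c)^{65/96-o(1)}.\tag{3}$$

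*If $G(L)=L^{-t+o(1)}$, then $\sigma(T)\le(T-T_c)^{t+5/8-o(1)}$.*

Since $65/96>0.677$, the bound (3) rules out (1) above $T_c$ without any scaling hypothesis.

Throughout, $\varepsilon$ is small, and $c,C$ are positive constants independent of $\varepsilon$ and of the sample. Distances are in the maximum norm. The lattice is divided into *cells* $Q_z=rz+[0,r)^2$. We write $B_x(a)$ for the union of the cells with $|z-x|\le a$, and call $B_z=B_z(1)$ a *block*.

## III. Percolation near the Curie point

We need four properties. The first and third are standard in kind, but they must hold uniformly in $\varepsilon$.

We use the crossing estimates of Ref. [17]. In the critical Fortuin–Kasteleyn (FK) model, a rectangle of fixed shape has an open crossing with probability at least $c$, under any boundary condition. The same holds for dual crossings.

**1) Boundary conditions.** *Let $\Lambda'\subset\Lambda$ be concentric squares with side ratio at least $5/4$, and let $F\ge0$ depend on the spins in $\Lambda'$. For $K\le K_c$, the conditional means of $F$ given any two configurations outside $\Lambda$ differ by at most a factor $C$.*

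*Proof.* Let $Z(\tau,\eta)$ be the partition function of $\Lambda\setminus\Lambda'$, with spins $\tau$ inside and $\eta$ outside. Regard these as continuous variables. By the FKG inequality, the mixed derivatives of $\ln Z$ in one spin of $\tau$ and one of $\eta$ are nonnegative. With spin reversal this gives

$$1\le\frac{Z(\tau,\eta)Z(-,-)}{Z(\tau,-)Z(-,\eta)}\le\left(\frac{Z(+,+)}{Z(+,-)}\right)^2 .$$

The ratio $Z(+,-)/Z(+,+)$ is the wired FK probability that no open path joins the two boundaries. It is at least $c$ at $K_c$, and it increases as $K$ decreases. So $Z(\tau,\eta)$ is a function of $\tau$ times a function of $\eta$, up to a bounded factor. ∎

**2) Comparison with $T_c$.** *If $0\le F\le1$ depends on the spins in $B_x(3)$, then*

$$\langle F\rangle\le C\big(\langle F\rangle_c+r^{-10}\big).$$

*In a block with plus boundary conditions, the measures at $K$ and $K_c$ have total variation distance $o(1)$.*

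*Proof.* Work in $B_x(4)$ or in a block, with plus boundary conditions. Let $f(K)$ be the logarithm of the partition function, and $w$ the density of the measure at $K$ relative to that at $K_c$. Put $p=\ln(1/\varepsilon)$. Convexity of $f$ gives

$$\ln\langle w^p\rangle_c^+=f(K_c-p\varepsilon)-pf(K_c-\varepsilon)+(p-1)f(K_c)\le p\varepsilon\,[f'(K_c)-f'(K_c-p\varepsilon)].$$

The derivative $f'$ is the sum of $\langle S_iS_j\rangle^+$ over edges. By Griffiths' inequality, each term is at least its bulk value $u(K)$. At $K_c$, an edge at distance $d$ from the boundary has $\langle S_iS_j\rangle^+\le u(K_c)+C/d$. This follows from Griffiths' inequality and the energy density formula [18] in a disc around the edge. Onsager's solution gives $u(K_c)-u(K_c-p\varepsilon)\le Cp^2\varepsilon$. Hence

$$\ln\langle w^p\rangle_c^+\le Cp\varepsilon\,(r^2p^2\varepsilon+r\ln r)\le C/p\to0 .$$

In particular $\langle w^2\rangle_c^+\to1$, which proves the second assertion.

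Hölder's inequality gives $\langle F\rangle^+\le2(\langle F\rangle_c^+)^{1-1/p}$. For $0\le y\le 1$ we have $y^{1-1/p}\le e^{10}(y+\varepsilon^{10})$. Property 1 removes the boundary conditions. ∎

A *crossing cluster* of $B_z$ is an up cluster of the configuration restricted to $B_z$ that meets both $Q_z$ and the outermost layer of $B_z$. Their number $k_z$ is at most $12r$.

**3) Circuits.** *Given any spins outside $B_z$, a strong up circuit surrounds $Q_z$ in $B_z\setminus Q_z$ with probability at least $c$. The same holds for down circuits. Moreover, $P(k_z\ge j)\le(1-c)^j$.*

*Proof.* At $K_c$, an open FK circuit surrounds $Q_z$ inside the concentric square of side $2r$ with probability at least $c$. It receives either sign with probability $1/2$. Properties 1 and 2 transfer this bound to $K$ and to all boundary conditions.

Now fix the spins outside $B_z$, and reveal the up clusters meeting $Q_z$ one at a time. After each cluster is completed, all revealed sites in $B_z$ adjacent to unrevealed ones are down. The unrevealed spins are therefore dominated by the plus measure of $B_z$. In that measure, a strong down circuit prevents every crossing with probability at least $c$. So each further crossing cluster has conditional probability at most $1-c$. ∎

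A *triangulation* is a choice of one diagonal in every plaquette. We say that an annulus has *four arms* if, for some triangulation, it is crossed by four disjoint paths of that triangulation, alternately up and down. The triangulation may depend on the spins. Let $\pi^*(m,n)$ be the critical probability of this event for the square annulus with radii $m<n$.

**4) Critical exponents.** *As $n\to\infty$,*

$$\pi^*(2,n)\le n^{-21/8+o(1)},\qquad cn^{-2}\le G(n)\le n^{-5/96+o(1)}.$$

The proof uses three published results.

(a) Let $\pi(m,n)$ be the critical probability of four alternating *strong* arms. Then $\pi(m,n)=n^{-21/8+o(1)}$ for fixed large $m$. Also $\pi(l,m)\pi(m,n)\le C\pi(l,n)$ for large $l<m<n$ [6]. The crossing estimates give $\pi(m,\lambda m)\ge c(\lambda)$ for large $m$.

(b) Take a critical square with plus boundary conditions, and orient its domain-wall loops with up spins on the left. The loops that follow a strong up path converge in law to nested CLE$_3$, a locally finite family of disjoint simple loops. The convergence is uniform up to parametrization and respects orientation. With probability tending to one, every macroscopic domain-wall loop is uniformly close to one following a strong up path, and to one following a strong down path. This holds however the loop turns at checkerboard plaquettes [7].

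(c) For the outermost CLE$_3$ loop around a point, the ratio of the conformal radius of the domain to that of the loop has finite moments of every order $s<5/96$ [19].

*Proof.* Fix a large $\lambda$. Put the annulus with radii $m,\lambda m$ in a square of radius $2\lambda m$ with plus boundary conditions. We first show that, with probability tending to one as $m\to\infty$, four arms in this annulus imply four strong arms between radii $2m$ and $\lambda m/2$.

Measure lengths in units of $m$. Along a subsequence of any given sequence, we may realize (b) almost surely. Suppose the implication fails infinitely often. The interfaces of the relevant triangulation are disjoint loops. Four disjoint arcs of them cross the annulus, one between each pair of adjacent arms. Along a further subsequence, the loops carrying these arcs converge to CLE$_3$ loops.

Two distinct loops cannot have the same limit $\gamma$. If they did, they would be nested and have the same orientation. Nested interfaces alternate in orientation, so an oppositely oriented loop would lie between them. Its limit would be a CLE$_3$ loop contained in $\gamma$ with the opposite orientation, which is impossible.

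The four limiting arcs thus meet at most at their endpoints. Slightly shortened, they are at positive distance from each other. By (b), each is closely followed by a strong up path and by a strong down path. Choosing these alternately gives four strong arms, a contradiction.

With property 1 and (a), we conclude that

$$\pi^*(m,\lambda m)\le C\,\pi(2m,\lambda m/2)\qquad(m\ge m_0(\lambda)),$$

where $C$ does not depend on $\lambda$. Put $m_i=m_0(2\lambda)^i$. Applying property 1 and then (a) gives

$$\pi^*(2,m_j)\le C^j\prod_{i<j}\pi(2m_i,\lambda m_i/2)\le C'^{\,j}\,\pi(2m_0,m_j/4).$$

The gaps filled in the last step have ratio $8$, so $C'$ is also independent of $\lambda$. Since $j\le\ln m_j/\ln2\lambda$ and $\lambda$ is arbitrary, the first assertion follows.

Next take plus boundary conditions on a square of radius $\lambda m$. If a CLE$_3$ loop surrounds the disc of radius $2m$, then by (b) a strong down circuit blocks all up paths from radius $m$ to the boundary. By (c) and Koebe's theorem, such a path therefore has probability at most $C_s\lambda^{-s}$ for large $m$. The Markov property and FKG let us multiply this bound over successive annuli. So an up path joins a given site to distance $n$ with probability at most $n^{-5/96+o(1)}$.

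To bound $G(n)$, use a linear trial potential on the spanning clusters and a constant on each other cluster. Its energy is at most $Cn^{-2}$ times the number of sites in spanning clusters. This proves the upper bound. The lower bound holds because, with probability at least $c$, there is a crossing path, and it has at most $3n^2$ bonds. ∎

## IV. Resistance estimates

### A. The block network

Take as sample the cells with $-2N\le z_1<2N$ and $-N\le z_2<N$, where $N\ge32$. Its up conductance $C_N$ in the long direction tends to $\sigma_+/2$ as $N\to\infty$ at fixed temperature.

The *nodes* of the block network are the pairs $(z,\mathcal C)$, where $z$ is a cell of the sample and $\mathcal C$ is a crossing cluster of $B_z$. Blocks are not truncated at the edge of the sample. Two nodes $(z,\mathcal C)$ and $(z',\mathcal C')$ are joined by a *link* of unit resistance if $|z-z'|=1$ and $\mathcal C\cap\mathcal C'\ne\emptyset$.

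Short the nodes of the first column to one terminal, and those of the last column to another. Join the terminals by an additional resistor $\rho$, to be chosen later, and drive a unit current between them. Let $U$ be the voltage and $i(e)$ the current in link $e$. The part of the current carried by the links is $I_+=1-U/\rho$. The dissipated power gives

$$\sum_e i(e)^2\le U\le\rho .\tag{4}$$

A node or link is *within $a$ of $x$* if all its cells are. Let $k_x(a)$ count the nodes within $a$ of $x$, before shorting. Summing over the links within $a$ of $x$, define

$$J_x(a)=\sum|i(e)|,\qquad M_x(a)=\sum i(e)^2,\qquad J_x=J_x(3).$$

### B. Currents on rare blocks

**Lemma.** *Let $a=3$ or $13$, and $b=2a+6$. If $F\ge0$ depends on the spins in $B_x(a)$, then*

$$\left\langle\frac{F\,J_x(a)^2}{(1+k_x(b))^{8}}\right\rangle\le C\,\langle F\rangle\,\langle M_x(b)\rangle .\tag{5}$$

*Proof.* Let $H$ be the event that every cell within $2a+2$ of $x$ is surrounded by a strong up circuit as in property 3. Given the spins outside $B_x(2a+3)$, it has probability at least $c$, by FKG.

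Sample those outer spins. Inside, draw $\bar S$ from the conditional Ising law, and $S'$ from the same law conditioned on $H$. Since $H$ is increasing, we can arrange $\bar S\le S'$. Finally, obtain $S$ from $\bar S$ by redrawing the spins in $B_x(2a)$ from their conditional law. Then:

- $S$ has the Ising law, and the law of $S'$ is at most $C$ times the Ising law.
- $S\le S'$ outside $B_x(2a)$, and $S=S'$ outside $B_x(2a+3)$.
- The mean of $F(S)$ given $\bar S$ and $S'$ is at most $C\langle F\rangle$, by property 1.

Write $k$ for $k_x(b)$ in $S$, and $M'$ for $M_x(b)$ in $S'$. It suffices to prove that, in $S$,

$$J_x(a)\le(1+k)^4\sqrt{M'}.\tag{6}$$

We first map the network of $S$ into that of $S'$. Consider adjacent cells $z,z'$ within $2a+2$ of $x$. In $S'$, the circuit around $Q_{z'}$ passes through $Q_z$. It also passes through the opposite cell $Q_{2z'-z}$, which lies outside $B_z$. So it contains a crossing of $B_z$, and every such crossing meets the circuit around $Q_z$. Thus each of these blocks has exactly one crossing cluster in $S'$, and adjacent ones are linked.

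If $|z-x|\le2a+2$, let $\phi(z,\mathcal C)$ be this unique node. If $|z-x|\ge2a+2$, then $S\le S'$ on $B_z$, and we let $\phi(z,\mathcal C)$ be the node whose cluster contains $\mathcal C$. The two rules agree where both apply, and the two ends of any link fall under a common rule. Hence $\phi$ maps links to links. It also preserves the terminals.

Let $V'$ be the potential in the network of $S'$. Impose the potential $V'\circ\phi$ on the network of $S$, and call the resulting currents $\tilde i$. On links within $b$ of $x$ we have $|\tilde i|\le\sqrt{M'}$, and there are at most $k^2/2$ such links.

The difference $i-\tilde i$ has no source at an ordinary node at distance $b$ or more, because the links there are the same in both networks. For the same reason, it has no source at one of the two terminals. Its sources at the remaining ordinary nodes have total absolute value at most $k^2\sqrt{M'}$. All sources sum to zero, so the total injected current is at most $k^2\sqrt{M'}$.

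Since $i-\tilde i$ derives from a potential, it has no circulating part. Its value on any link is therefore at most the total injected current. Thus $|i(e)|\le(1+k^2)\sqrt{M'}$ on links within $b$ of $x$, and summing gives (6). ∎

We now remove the denominator in (5). Let $0\le F_x\le1$ depend on the spins in $B_x(3)$. On the event $k_x(12)\le\ln^2r$, use (5) with $a=3$. On the complement, bound $F_x$ by one and use (5) with $a=13$, taking for $F$ the indicator of that complement. Since $k_x(32)\le Cr$, property 3 gives

$$\langle F_xJ_x^2\rangle\le C\big[(\ln r)^{16}\langle F_x\rangle+r^8e^{-c\ln^2r}\big]\langle M_x(32)\rangle .$$

Each link enters a bounded number of the $M_x(32)$. Summing and using (4), we obtain

$$\sum_x\langle F_xJ_x^2\rangle\le A\rho\,\Big(\sup_x\langle F_x\rangle+r^{-10}\Big),\qquad A=C(\ln r)^{16}.\tag{7}$$

This holds uniformly in $N$ and $\rho$.

### C. The crossing of the two currents

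Build a second block network from the down spins, with the coordinate axes exchanged. Denote its currents by $I_-$ and $J_x^-$. Let $D_x=1$ if the annulus with radii $2$ and $r$ around some site of $Q_x$ has four arms, and $D_x=0$ otherwise. Properties 2 and 4 give

$$\langle D_x\rangle+r^{-10}\le q,\qquad q=r^{-5/8+o(1)}.\tag{8}$$

We claim that in every configuration

$$I_+I_-\le\sum_xD_xJ_xJ_x^- .\tag{9}$$

Decompose the link currents of each network into self-avoiding routes from terminal to terminal. The weights of the routes sum to $I_\pm$, and those using a link $e$ sum to $|i(e)|$. It suffices to show that, for any up route and any down route, there is an $x$ with $D_x=1$ such that both routes use a link within $3$ of $x$.

The clusters along the up route contain a horizontal up crossing of the square $[-(N+3)r,(N+3)r]^2$. Those along the down route contain a vertical down crossing. After shortening, neither crossing uses both diagonals of one plaquette.

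Call a plaquette *shared* if each crossing uses one of its diagonals. Shared plaquettes lie in $[-(N+1)r,(N+1)r]^2$. Triangulate all other plaquettes compatibly with the two crossings, and give every shared plaquette its down diagonal.

A triangulated square has either a horizontal up crossing or a vertical down crossing, but never both. Switch the shared plaquettes to their up diagonals one at a time. Initially there is a down crossing, and at the end there is an up crossing.

Consider the switch at which an up crossing first appears. That crossing uses the new diagonal, and the preceding down crossing used the old one. Deleting these two diagonals leaves four disjoint alternating paths of one triangulation, running from the plaquette to the four sides of the square.

So $D_x=1$ for the cell $Q_x$ containing a corner of this plaquette. The plaquette is shared, so both routes have a node within $2$ of $x$, and hence a link within $3$. This proves (9).

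Spin reversal combined with exchange of the axes maps one network to the other. Using $J_xJ_x^-\le\frac12[J_x^2+(J_x^-)^2]$, equations (7)–(9) give

$$\langle I_+I_-\rangle\le Aq\rho .$$

Choose $\rho=1/(8Aq)$. The probability that both currents exceed $1/2$ is then at most $1/2$. By symmetry, $P(I_+\le1/2)\ge1/4$, that is,

$$P(U\ge\rho/2)\ge1/4\qquad\text{for all }N.\tag{10}$$

### D. From blocks to the lattice

The ring $B_z\setminus Q_z$ is covered by four rectangles of size $r\times3r$. On each, take the potential of the up network that equals $1$ on the inner long side and $0$ on the outer one. Extend it by $1$ to the rest of $B_z$. Let $v_z$ be the minimum of these four potentials, and $g_z$ the sum of the four conductances.

Then $v_z=1$ on $Q_z$, and $v_z=0$ on the outermost layer of $B_z$. Its energy is at most $g_z$. A linear trial potential shows that $g_z\le C$, and properties 2 and 4 give $\langle g_z\rangle\le CG(r)$.

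Give each up bond $jj'$ the length

$$\ell(jj')=\sum_{z:\;j,j'\in B_z}J_z\,|v_z(j)-v_z(j')| .$$

Consider any up path joining the ends of the sample. Each of its sites in a cell $Q_z$ belongs to a crossing cluster of $B_z$. The path therefore defines a walk between the terminals of the block network. Erasing loops and adding the voltage drops gives $U\le\sum J_z$, summed over the cells visited.

For each visited cell, the path runs from $Q_z$ to the outermost layer of $B_z$, so $v_z$ changes by one. The $\ell$-length of the path is therefore at least $U$.

As a trial potential, take the $\ell$-distance from the left end of the sample, truncated at $U$. Each bond lies in at most nine blocks, so Dirichlet's principle gives

$$C_NU^2\le\sum_{jj'}\ell(jj')^2\le9\sum_zg_zJ_z^2 .$$

Applying (7) with $F_z=g_z/C$ yields $\langle C_NU^2\rangle\le CA\rho\,G(r)$. Hence

$$\big\langle C_N\,\mathbf 1_{\{U\ge\rho/2\}}\big\rangle\le\frac{CA\,G(r)}{\rho}\le C'A^2q\,G(r).$$

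Let $N\to\infty$. Since $C_N\to\sigma_+/2$, equation (10) shows that the lower limit of the left side is at least $\sigma_+/8$. Therefore

$$\sigma\le C(\ln r)^{32}\,q\,G(r),$$

which is (2). The other assertions of the theorem follow from $r=(T-T_c)^{-1+o(1)}$, property 4, and $5/8+5/96=65/96$. ∎

## V. Discussion

The theorem does not conflict with the simulations of Ref. [2]. Those used a network without diagonals, which conducts in zero field only below $T_c$. Property 4 shows that the diagonals do not change the four-arm bound at the critical point. Above $T_c$, however, all conduction depends on them, so they act as a dangerously irrelevant perturbation.

Suppose that the measured decay $L^{-0.2}$ also describes $G(L)$, as universality suggests. Then (2) puts the exponent above $T_c$ at $0.825$ or more. Suppose also that finite-size scaling holds below $T_c$. Then

$$\frac{\sigma(T_c+\Delta)}{\sigma(T_c-\Delta)}\le\Delta^{5/8-o(1)},$$

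so the two flanks of the peak have different exponents. These two statements are conditional. We have proved no lower bound on $\sigma$ on either side of $T_c$, and have not proved that the exponents exist. Equations (2) and (3) require neither.

We do not expect (2) to be sharp. Heuristically, beyond the correlation length the network resembles random percolation at a distance $(T-T_c)^{5/8}$ from its threshold. With the random resistor exponent $t_0\approx1.299$ [20], this suggests the exponent $t+\frac58t_0\approx1.01$. The theorem proves the inequality obtained by replacing $t_0$ with $1$.

The crossing argument is specific to two dimensions. It does not cover bulk samples, or bonds of longer range.

## VI. Conclusions

Above the Curie point, the conductivity of the Bastiaansen–Knops network is limited by the rare places where the two spin currents can cross. It lies below the finite-size scaling estimate by at least a factor $(T-T_c)^{5/8-o(1)}$, and its exponent is at least $65/96$. The high-temperature flank of the resistance peak therefore cannot have the exponent $0.2$.
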